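# Densities of immersion-closed classes of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in every proper immersion-closed class of simple graphs, the largest number of edges of an $n$-vertex member is eventually a rational multiple of $n$ plus a periodic function. The formula can be computed from the excluded immersions. The reason is that a graph with no $K_h$-immersion can be rewired into a graph of bounded treewidth, keeping every degree and creating no new immersion of a graph with at most $h$ vertices.

## Introduction

For a class $\mathcal F$ of graphs, let $\mathrm{ex}_{\mathcal F}(n)$ be the largest number of edges of an $n$-vertex member. Eppstein [Ep10] asked whether the limiting density $\limsup \mathrm{ex}_{\mathcal F}(n)/n$ is rational for proper minor-closed classes, and Nešetřil asked the same for topological minors. Kapadia and Norin [KN20] answered both questions. For minors the density $\Delta$ is rational and $\mathrm{ex}_{\mathcal F}(n)-\Delta n$ is eventually periodic. For topological minors every real number $\ge 3/2$ occurs.

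We settle the problem for the third classical containment relation, immersion. Here $\mathrm{ex}_{\mathcal F}(n)=O(n)$ by [DDFMMS14] (see [GLW19] for a better constant), and the rough structure of the graphs is described in [Wo15]. As far as we know, neither rationality of the density nor an algorithm for it was known for an arbitrary excluded graph. We prove:

- **(A)** A graph with no $K_h$-immersion has the same degrees as some graph of treewidth at most $k(h)$ in which no new graph on at most $h$ vertices is immersed (Theorem 1.1).
- **(B)** If $\mathcal F$ is a proper immersion-closed class with arbitrarily large members, then $\mathrm{ex}_{\mathcal F}(n)-\Delta n$ is eventually periodic for some rational $\Delta$. The whole function is computable from the excluded immersions (Conclusion 4.3).

Statement (A) concerns all degree sequences, not just the extremal ones. Unlike the argument for minors in [KN20], its proof uses no well-quasi-ordering, which is why (B) is effective.

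In §1 we choose a graph with the given degrees that has as many blocks as possible, once its highly connected sets are contracted. We then show that a block of large treewidth could be split. This is done in §2 when the line graph of the block has a large clique minor, and in §3 when it does not. In §4 we deduce (B).

Several ingredients are borrowed. Exchanging one side of a small separation for another of the same finite type is the composition method; see [Sh04, §1] for its use on spectra. Clique minors in line graphs were used for immersions in [CDKS16], [MW14] and [Li21], and the word "thorn" is from [Li21]. Claim 2.4 is a version of a lemma on free sets in [MW14]. The theorems quoted from the literature are stated in 2.1, 3.1 and 4.1.

**0.1 Example.** The period in (B) can be any $p$. The graphs whose components have at most $p$ vertices form an immersion-closed class. If $r$ is the remainder of $n$ modulo $p$, its extremal function is $(p-1)n/2-r(p-r)/2$.

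**0.2 Notation.**

1) Graphs are finite and simple. Multigraphs have finitely many vertices and may have parallel edges. In a contraction we keep parallel edges and discard loops.

2) $H$ is *immersed* in $J$, written $H\preceq J$, if there are an injection $\varphi:V(H)\to V(J)$ and pairwise edge-disjoint paths joining $\varphi(u)$ to $\varphi(v)$, one for each edge $uv$ of $H$. The vertices $\varphi(u)$ are the *branch vertices*, and the paths may pass through them. It suffices to find edge-disjoint walks.

3) $\delta(X)$ is the set of edges with exactly one end in $X$, and $d(X)=|\delta(X)|$.

4) A *block* is the subgraph formed by a class of the relation "equal or on a common cycle" on the edges. Two parallel edges form a cycle.

## §1 Rewiring

For a fixed $h$, let $\mathrm{Im}(J)$ be the set of graphs with at most $h$ vertices that are immersed in $J$.

**1.1 Theorem.** There is a computable function $k(h)$ with the following property. If $h\ge3$ and $G_0$ is a graph with $K_h\not\preceq G_0$, then there is a graph $G$ on $V(G_0)$ such that

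- (a) every vertex has the same degree in $G$ as in $G_0$;
- (b) $\mathrm{Im}(G)\subseteq \mathrm{Im}(G_0)$;
- (c) $G$ has treewidth at most $k(h)$.

The proof is completed at the end of §3. Put $m=\binom h2$ and $K=h^2$, so $K>2m+2$. We start with a rerouting argument of a standard kind.

**1.2 Claim.** If $u\neq v$ are joined by $K$ edge-disjoint paths in a multigraph $J$, then adding an edge $uv$ does not change $\mathrm{Im}(J)$.

*Proof.* Let the paths be $Q_1,\dots,Q_K$. Take an immersion that uses the new edge, and delete that edge. This leaves at most $m+1$ edge-disjoint paths in $J$. It suffices to reroute them, keeping their ends, so that some $Q_j$ is unused.

A *segment* is a nontrivial subpath of some $Q_j$, or an edge lying in no $Q_j$. Choose edge-disjoint trails with the given ends, written as concatenations of segments, with as few segments in total as possible.

Suppose every $Q_j$ is used. Let $S_j$ be the segment containing the first used edge of $Q_j$, counting from $u$. As $K>2(m+1)$, some trail contains three of these, say $S_a,S_b,S_c$ in this order. Replace the part from the beginning of $S_a$ to the end of $S_c$ by going along $Q_a$ to $u$ and returning along $Q_c$. Every edge needed was either unused or in $S_a\cup S_c$. At least three segments have been replaced by at most two, a contradiction. $\square_{1.2}$

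**1.3 Context.** For a graph $G$ and a partition $\mathcal P$ of $V(G)$, form $G^{\mathcal P}$ by adding infinitely many parallel *virtual* edges between any two vertices of the same class.

Consider the pairs $(G,\mathcal P)$ such that $G$ satisfies 1.1(a) and $\mathrm{Im}(G^{\mathcal P})\subseteq\mathrm{Im}(G_0)$. One such pair is $G_0$ with the partition into singletons. Choose a pair with $|\mathcal P|$ minimal and, subject to this, such that $M=G/\mathcal P$ has as many blocks as possible. Put $J=G^{\mathcal P}$.

$(*)_1$ Every class has fewer than $h$ vertices, so $\mathrm{tw}(G)<h(\mathrm{tw}(M)+1)$.

[Why? Otherwise $K_h\preceq J$.]

$(*)_2$ No two vertices of $M$ are joined by $K$ edge-disjoint paths.

[Why? Otherwise each vertex of the one class is joined in $J$ to each vertex of the other by $K$ edge-disjoint paths. An immersion uses finitely many edges, so by repeated use of 1.2 we can merge the two classes without changing $\mathrm{Im}(J)$.]

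So it suffices to bound the treewidth of the blocks of $M$. Fix a block $B$ with at least three vertices; it is 2-connected.

For $x\in V(B)$, let $U_x\subseteq V(G)$ be the union of the classes in the component of $M-E(B)$ containing $x$. These sets are disjoint, and the edges of $J$ leaving $U_x$ are exactly the edges of $B$ at $x$. For $X\subseteq V(B)$ put $U_X=\bigcup_{x\in X}U_x$. No edge leaves $U_*=V(G)\setminus U_{V(B)}$.

**1.4 Definition.** A *rewiring* cuts some edges of $B$ into halves and pairs the halves anew, each half staying attached to its vertex of $G$. It turns $G,J,M,B$ into $G',J',M',B'$. It is *good* if

- (a) $G'$ is simple, and every new edge joins two different vertices of $B$;
- (b) $B'$ has at least two blocks;
- (c) $\mathrm{Im}(J')\subseteq\mathrm{Im}(J)$.

**1.5 Observation.** There is no good rewiring.

*Proof.* A rewiring preserves degrees. The blocks of $M'$ are those of $B'$ together with those of $M$ other than $B$. So $(G',\mathcal P)$ would contradict the choice in 1.3. $\square_{1.5}$

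**1.6 Definition.** Let $X\subseteq V(B)$ and $d=d(X)$.

1) The *ports* of $X$ are the halves of edges of $\delta(X)$ that are attached in $U_X$. The *piece* of $X$ is $J[U_X]$ with each port turned into a pendant edge ending in a new leaf.

2) Number the ports $1,\dots,d$. The *type* of $X$ consists of $d$ and a set of multigraphs. A multigraph belongs to this set if it has the vertices $1,\dots,d$, at most $h$ further vertices and at most $m+d$ edges, and is immersed in the piece with $i$ mapped to the $i$-th leaf. The number of types with a given $d$ has a computable finite bound.

3) $X$ is a *junction* if some vertex of $U_X$, its *centre*, is joined in the piece to all the leaves by pairwise edge-disjoint paths.

**1.7 Observation.**

1) A singleton is a junction, by paths that use only virtual edges and ports. Its type does not depend on the numbering of its ports.

2) If $B[X]$ is connected and $d(X)\le3$, then $X$ is a junction.

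3) Let $T$ be a multigraph whose vertices are disjoint junctions and whose edges are edges of $B$ between them. Then edge-disjoint trails in $T$ lift to edge-disjoint trails in $J$. The added edges lie in the sets $U_X$ of the interior vertices $X$ of the trails.

*Proof.* 1) All ports are attached in one class. 2) Take a spanning tree of $J[U_X]$; three vertices of a tree have a median. 3) Pass through each junction by way of its centre. $\square_{1.7}$

Let $Y_1,\dots,Y_s\subseteq V(B)$ be disjoint, and let $\mu$ be a matching on their ports. Let $J(\bar Y,\mu)$ be the disjoint union of $J[U_*]$ and the $J[U_{Y_i}]$, with each matched pair of ports joined into an edge.

Given disjoint $X_1,\dots,X_s\subseteq V(B)$, a *link* between two of their ports is a trail in $J$ that starts with one port, ends with the other, and uses only virtual edges inside the sets $U_{X_i}$.

**1.8 Claim.** Suppose $X_i$ has the type of $Y_i$ for each $i$. Suppose also that the pairs of ports of the $X_i$ corresponding to $\mu$ are joined by pairwise edge-disjoint links. Then every $H\in\mathrm{Im}(J(\bar Y,\mu))$ is immersed in $J$, within the union of $J[U_*]$, the $J[U_{X_i}]$ and the links. The part of the immersion in $U_*$ is unchanged.

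*Proof.* The paths of the immersion meet the piece of $Y_i$ in subpaths whose ends are branch vertices or leaves. At most $d(Y_i)$ of these end in a leaf, and at most $m$ do not. So they form an immersion recorded in the type, and the same pattern occurs in the piece of $X_i$. Join these patterns by the links, choosing all virtual edges distinct. $\square_{1.8}$

## §2 A clique minor in the line graph

**2.1 Fact** ([RS95, (5.3)]). Let $Z$ be a set of vertices of a graph $L$, and let $L$ have a clique minor with at least $3|Z|/2$ branch sets. Suppose that no branch set is separated from $Z$ by a set of fewer than $|Z|$ vertices disjoint from that branch set; the separating set may meet $Z$. Then for every partition $Z_1,\dots,Z_p$ of $Z$ there are disjoint connected subgraphs $L_1,\dots,L_p$ with $V(L_i)\cap Z=Z_i$.

Let $N_0$ be one more than the bound on the number of types with $d<K$. Put
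$$f(a)=\bigl(2(a+hK)+1\bigr)(a+hK+K),\qquad a_0=0,\qquad a_{i+1}=a_i+f(a_i),$$
$$t=2K(a_{N_0}+2K^2).$$
In this section we show that the line graph of $B$ has no $K_t$ minor.

**2.2 Context.** Assume that it has one. Thus $B$ has $t$ pairwise edge-disjoint connected subgraphs, the *thorns*, each with at least one edge and any two sharing a vertex.

Call $X\subseteq V(B)$ *small* if $d(X)<t$ and some thorn is disjoint from $X$. A thorn that meets a small set $X$ contains an edge of $\delta(X)$. We have:

- (a) one side of every cut with fewer than $t$ edges is small;
- (b) a singleton, or a subset of a small set, is small provided that its cut has fewer than $t$ edges;
- (c) a union of small sets $X_i$ with $\sum d(X_i)<t$ is small.

Partition $V(B)$ into as few junctions as possible, each of them either a singleton or a small set with $d<K$. Let $T$ be the result of contracting them. Every thorn keeps an edge in $T$.

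A subset of $V(T)$ is called small if its union is small. For $X\subseteq V(T)$, let $\rho(X)$ be the least $d(Y)$ over small $Y$ with $X\subseteq Y\subseteq V(T)$, and let $\rho(X)=t$ if there is no such $Y$. By (c), $\rho$ is subadditive.

**2.3 Claim.**

1) If $x\in X\subseteq V(T)$ and $X$ is small, then $d(X)\ge\min(K,d(x))$.

2) At most one vertex of $T$ has degree $\ge K$, and it is a single vertex of $B$.

*Proof.* 1) Otherwise choose a small $X\ni x$ with $d(X)$ minimal. Then $|X|\ge2$ and $d(X)<K$. By (b), every subset of $X$ containing $x$ has a cut with at least $d(X)$ edges. Menger's theorem gives edge-disjoint paths from $x$ through $X$, one ending with each edge of $\delta(X)$. By 1.7(3) the union of $X$ is a junction, contradicting the choice of the partition.

2) Such a vertex is a singleton by the definition of $T$. If there were two, then by $(*)_2$ and 1.7(3) a cut of $T$ with fewer than $K$ edges would separate them. Its small side contradicts part 1). $\square_{2.3}$

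**2.4 Claim.** Let $X,Z\subseteq V(T)$ and $\rho(X)=a$. Suppose that all vertices of $Z$ have the same degree $d<K$, and that $\rho(Z)\ge(2a+1)(a+K)$. Then $\rho(X\cup\{x\})=a+d$ for some $x\in Z$.

*Proof.* Otherwise $Z$ is covered by small sets $C\supseteq X$ with $d(C)\le a+d-1$. Take a minimal such cover. By subadditivity it has at least $n=2a+1$ members; let $C_1,\dots,C_n$ be among them. Their union is small, because $n(a+K)\le\rho(Z)\le t$.

Let $I(v)=\{i:v\in C_i\}$, and put
$$P_i=\{v:I(v)=\{i\}\},\qquad L_j=\{v:|I(v)|\ge j\}.$$
Then
$$\sum_{i=1}^n d(C_i)\ \ge\ \sum_{i=1}^n d(P_i)+\sum_{j=3}^n d(L_j).\tag{$\circledast$}$$

[Why? An edge $uv$ contributes $|I(u)\triangle I(v)|$ on the left. It contributes nothing on the right if $I(u)=I(v)$, so assume $I(u)\neq I(v)$. If both sets are singletons, it contributes 2 to each side. If $|I(u)|=1$ and $|I(v)|=s\ne1$, it contributes $|s-1|$ on the right. If neither set is a singleton, it contributes at most $\bigl||I(u)|-|I(v)|\bigr|$ on the right.]

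By minimality of the cover, each $P_i$ meets $Z$. So $d(P_i)\ge d$ by 2.3(1) and (b). Each $L_j$ contains $X$ and lies in a small set, so $d(L_j)\ge a$. Hence
$$n(a+d-1)\ge nd+(n-2)a,$$
that is, $n\le2a$. This is a contradiction. $\square_{2.4}$

**2.5 Conclusion.** The line graph of $B$ has no $K_t$ minor.

*Proof.* We find a good rewiring under the assumption of 2.2.

*Setting aside the rare types.* Number the ports of every vertex of $T$. Divide the vertices of degree $<K$ into *kinds* according to their types. The vertex of degree $\ge K$, if there is one, is a kind by itself. There are at most $N_0$ kinds.

Start with $R=\emptyset$. As long as some kind $Z\not\subseteq R$ has $\rho(Z)<f(\rho(R))$, add $Z$ to $R$. At the end $a:=\rho(R)\le a_{N_0}<t$. Choose a small $A\supseteq R$ with $d(A)=a$. Then

$\boxdot_1$ $\rho(A)=a$, and the kind $Z$ of any vertex outside $A$ has $\rho(Z)\ge f(a)$.

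Let $z$ be the vertex of degree $\ge K$ if it exists and lies outside $A$. Otherwise ignore all mention of $z$ below. Put $S=V(T)\setminus(A\cup\{z\})$. Every thorn meets $A\cup S$, so $t=\rho(A\cup S)\le a+K|S|$. This gives $|S|\ge K^2+K+a$.

*The rewiring.* Cut every edge of $T$ that has an end in $S$ and is not incident with $z$. Let $d'(x)<K$ be the number of cut halves at $x\in S$. Since $B$ is 2-connected, $d'(x)\ge1$. Pair the halves in three steps.

1. For some $d$, choose a set $S_0\subseteq S$ of $d+1$ vertices with $d'=d$, and join them as a complete graph.
2. Attach the at most $a$ cut halves in $A$ to distinct vertices of $S\setminus S_0$.
3. Pair the remaining halves so that they form a simple graph on $S\setminus S_0$.

Step 3 is possible by the Erdős–Gallai theorem. Indeed, the required degrees are less than $K$, their sum is even, and at least $K^2$ of them are positive. So for $r\ge K$ the $r$ largest degrees have sum at most $r(r-1)$. For $r<K$ their sum is at most the number of the remaining positive degrees.

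If a new edge joins two vertices of $T$, no other edge now joins them, so 1.4(a) holds. All edges that now leave $S_0$ go to $z$. There are new edges both within $S_0$ and within $S\setminus S_0$, so 1.4(b) holds.

*No new immersions.* Let $H\in\mathrm{Im}(J')$. Shorten each path of the immersion by a fresh virtual edge from its first to its last vertex in the class $z$. Then at most $2m<K$ ports of $z$ are used, and no path leaves $U_z$ and returns to it.

Let $y_1,\dots,y_s$, where $s\le h$, be the vertices of $S$ whose pieces contain branch vertices. Put $\bar Y=(A,y_1,\dots,y_s,z)$. Then $H\preceq J(\bar Y,\mu)$, where $\mu$ records the parts of the paths outside these pieces.

By $\boxdot_1$ and 2.4, we can successively choose $x_i$ of the kind of $y_i$ so that $X=A\cup\{x_1,\dots,x_s\}$ satisfies
$$\rho(X)=b:=a+\sum_i d(x_i)\le a+hK.$$
As $X$ is small, $d(X)=b$. So the ports of $A,x_1,\dots,x_s$ correspond bijectively to the edges of $\delta(X)$.

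Form $N$ from $T-X$ as follows. Replace each edge of $\delta(X)$ by a pendant edge at its end outside $X$, and add $K$ more pendant edges at $z$. Let $E_0$ be the set of all these pendant edges. At least $t-b\ge3|E_0|/2$ thorns avoid $X$, and they give a clique minor in the line graph of $N$.

$\boxdot_2$ This minor and $E_0$ satisfy the hypothesis of 2.1.

[Why? Otherwise there is a set $F$ of fewer than $|E_0|$ edges such that a component $C$ of $N-F$ contains a thorn and no edge of $E_0$. Put $Y=V(T)\setminus V(C)$, so $Y\supseteq X$. Every edge of $\delta(Y)$ is represented in $F$, so $Y$ is small and $d(Y)\le|F|$.

If there is no $z$, then $d(Y)<b$. If $z\in V(C)$, then $F$ also contains the $K$ extra edges, and again $d(Y)<b$. Both cases contradict $\rho(X)=b$. If $z\in Y$, then $\rho(\{z\})<b+K\le f(a)$, contradicting $\boxdot_1$.]

So any prescribed disjoint pairs from $E_0$ can be joined by edge-disjoint paths in $N$. Prescribe the pairs given by $\mu$, using one of the extra pendant edges for each matched port of $z$. By 1.7(1),(3) these paths lift to links. They may end at other ports of $z$ than $\mu$ does, but by 1.7(1) we may renumber those ports. By 1.8, $H\preceq J$.

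So the rewiring is good, contradicting 1.5. $\square_{2.5}$

## §3 The flat case

Walls, subwalls, their horizontal and vertical paths, outer cycles and corners are as in [KTW18]. Thus an $r$-wall is a subdivision of a piece of the hexagonal grid with $r$ horizontal and $r$ vertical paths. Its hexagons are called *bricks*.

**3.1 Fact.**

1) ([RS86]) For every planar graph $F$ of maximum degree at most 3 one can compute $w$ such that every graph of treewidth at least $w$ contains a subdivision of $F$.

2) (The flat wall theorem of [RS95]; we use a weak form of [KTW18, Theorem 1.5].) There are computable $c=c(t)$ and $R=R(t,r)$ with the following property. Let $L$ have no $K_t$ minor, and let an $R$-wall in $L$ be given. Then there are a set $F$ of at most $c$ vertices, an $r$-subwall $W$ with a choice of corners, and a set $Y$ with $V(W)\subseteq Y\subseteq V(L)\setminus F$, such that

- every vertex of $Y$ with a neighbour outside $Y\cup F$ lies on the outer cycle of $W$;
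- $L[Y]$ has no two disjoint paths joining the two pairs of opposite corners.

3) ([Se80], [Th80]; see also [Sc03, §71.4].) Let $s_1,\dots,s_4$ be distinct vertices of a connected multigraph in which no single edge separates both $s_1$ from $s_3$ and $s_2$ from $s_4$. Suppose there are no two edge-disjoint paths from $s_1$ to $s_3$ and from $s_2$ to $s_4$. Then the vertices can be partitioned into connected sets whose contraction gives a planar multigraph of maximum degree at most 3. In it the $s_i$ lie in four different vertices, each of degree at most 2.

**3.2 Claim.** For every $s$ one can compute $w$ such that, if $\mathrm{tw}(B)\ge w$, there is a multigraph $P$ drawn in a closed disc with the following properties.

- (a) Its vertices are disjoint connected subsets of $V(B)$ with $d\in\{2,3\}$, hence junctions. Its edges are edges of $B$ between them.
- (b) $P$ contains an $s$-wall whose outer cycle is the boundary of the disc.
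- (c) If $x$ is an *inner* vertex, that is, one not on the boundary, then $\delta(x)\subseteq E(P)$.
- (d) Every set $X$ of two or more inner vertices has $d(X)\ge3$.

*Proof.* Let $c=c(t)$, let $r$ be large compared with $s$ and $c$, and let $R=R(t,r)$. By 3.1(1) we may assume that $B$ contains an $R$-wall $W_0$ in which every edge of the hexagonal grid is subdivided.

Take the line graph of $W_0$, and at each vertex of degree 3 delete the adjacency between the two horizontal edges. The result is an $R$-wall in the line graph of $B$. By 2.5 we can apply 3.1(2) to it. We get sets $F,Y\subseteq E(B)$ and a subwall, which corresponds to an $r$-subwall $W$ of $W_0$. Let $D$ be the outer cycle of $W$. The outer cycle in the line graph consists of edges of $B$ with an end on $D$.

Let $N$ be the component containing $W$ of the subgraph with edge set $Y$. Subdivide the four corner edges by vertices $s_1,\dots,s_4$, in cyclic order. Since the $s_i$ have degree 2, edge-disjoint paths from $s_1$ to $s_3$ and from $s_2$ to $s_4$ would give disjoint paths between opposite corners in the line graph. So there are none. Each $s_i$ lies on $D$ or is adjacent to $D$, so no edge separates both pairs. Let $P_0$ be the planar multigraph given by 3.1(3).

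$(*)_3$ Every vertex $Q$ of $P_0$ meets at most three horizontal and at most three vertical paths of $W$.

[Why? All but three paths in each direction avoid $\delta(Q)$, and these all lie on one side of that cut. Suppose they lie in $Q$. Walking from the four corners along the left and right sides of $D$, we get four edge-disjoint paths from the $s_i$ to $Q$. So $Q$ has degree at least 4, or it contains one $s_i$ and has degree at least 3. Both are impossible.]

Let $W^-$ be an $(r-4)$-subwall of $W$ disjoint from $D$. By $(*)_3$ no $Q$ contains $D$ or $W^-$. Both are 2-edge-connected, so no $Q$ meets both. Also by $(*)_3$, the unions of a horizontal and a vertical path of $W^-$ give a bramble in $P_0$ of order at least $(r-4)/3$. So $P_0$ has large treewidth even after deleting the vertices that meet $D$. By 3.1(1) it contains a large wall $W^*$ avoiding them.

Draw $P_0$ on the sphere. The vertices meeting $D$ form a connected subgraph. So they and their neighbours lie in one closed face of $W^*$. At most $2c+8$ other vertices of $P_0$ contain some $s_i$, an end of a corner edge, or an end of an edge in $F$. By 3.1(2), each remaining vertex of $P_0$ is a subset of $V(B)$ all of whose edges in $B$ belong to $N$.

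Take $2c+10$ $s$-subwalls of $W^*$, each made of consecutive bricks, so that no closed face of $W^*$ meets the discs of two of them. One of these discs contains only remaining vertices. The part of $P_0$ drawn in it satisfies (a), (b) and (c), where $d\ge2$ because $B$ is 2-connected.

Finally, suppose $X$ violates (d). Then $d(X)=2$ and $X$ is connected. An inner vertex of degree 3 in the wall has three edge-disjoint paths to the boundary, so it is not in $X$. Thus $X$ meets the wall at most in a subpath of one subdivided edge. Contracting $X$ therefore preserves (a), (b) and (c). Repeat this until (d) holds. $\square_{3.2}$

From now on, subwalls are made of consecutive bricks of the wall in 3.2(b) and have size at least 20. We write $\Delta(C)$ for the closed disc bounded by a cycle $C$, and $\Delta(V)$ for the disc bounded by the outer cycle of a subwall $V$.

The *core* of $V$ is the subwall left after removing two layers on every side. Near the middle of each of the four sides of $V$, fix a vertex of the outer cycle with a wall edge leaving $\Delta(V)$. These are the left, right, top and bottom *nails* of $V$.

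**3.3 Claim.** Let $V$ be a subwall disjoint from the boundary, and let $x$ be a vertex in the disc of its core. Then for any $d(x)$ nails of $V$ there are edge-disjoint paths in $\Delta(V)$ from $x$ to these nails.

*Proof.* Otherwise, by Menger's theorem, there is a connected set $X\ni x$ in $\Delta(V)$ such that
$$\#\{\text{edges in }\Delta(V)\text{ leaving }X\}+\#\{\text{chosen nails in }X\}<d(x)\le3.$$
If $X$ misses the outer cycle of $V$, then $d(X)<d(x)$, contradicting 3.2(d).

So $X$ meets that cycle and, by planarity, also the outer cycle of the core. It contains one of the two cycles, since otherwise four edges would leave it. But the nails are joined to either cycle by disjoint, possibly trivial, paths of $V$. Each of the $d(x)$ paths from the chosen nails contributes to the left side above, a contradiction. $\square_{3.3}$

**3.4 Conclusion.** The treewidth of $B$ is bounded by a computable function of $h$.

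*Proof.* Otherwise we have $P$ as in 3.2, with $s$ as large as is needed below. Number the ports of its vertices. Let $N_1$ bound the number of types with $d\le3$, and put $q=6h\cdot36^{N_1}$.

*A homogeneous row.* A *row* in a subwall $W_1$ is a sequence of $q$ subwalls of equal size, the *cells*, lying side by side in the core of $W_1$. We require them to be at least ten bricks away from each other and from the outer cycle $C_0$ of that core.

$\boxdot_3$ There are $W_1$ and a row in it such that every type occurring in $\Delta(W_1)$ occurs in the disc of the core of every cell.

[Why? Start with the whole wall and a row of large cells. If the core of some cell misses a type, start again with that core as $W_1$. This happens fewer than $N_1$ times, so a computable $s$ suffices.]

For each cell and each of these types, choose a vertex of that type in the disc of the core. By 3.3, fix paths from it to the left and right nails if it has degree 2. If it has degree 3, fix two systems of paths: one to the left, right and top nails, and one to the left, right and bottom nails.

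Each system assigns nails to port numbers. A cell has at most $36^{N_1}$ possible lists of assignments, so we may keep $6h$ cells with the same list. Now every vertex of degree 2 in $\Delta(W_1)$ has a left and a right port, determined by its type. A vertex of degree 3 has a left, a right and a third port, determined by its type once we give it the role "top" or "bottom".

*Emptying a disc.* Among the cycles $C$ of $P$ with $V(C)\subseteq V(C_0)$ and $\Delta(C)\supseteq\Delta(C_0)$, choose one with $\Delta(C)$ maximal. Then $\Delta(C)$ lies in the interior of $\Delta(W_1)$, and no edge outside $\Delta(C)$ has both ends on $C$.

Let $v_1,\dots,v_\ell$ be, in cyclic order, the vertices of $C$ with an edge outside $\Delta(C)$. By 3.2(d), $\ell\ge3$. Let $S$ be the set of all other vertices in $\Delta(C)$.

Cut every edge of $P$ with an end in $S$. Whenever the arc of $C$ from $v_i$ to $v_{i+1}$ has interior vertices, join its two end halves into an edge $v_iv_{i+1}$. No other edge joins $v_i$ to $v_{i+1}$.

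The halves that remain are exactly the ports of the vertices of $S$. So $S$ has an even number of vertices of degree 3. It has at least four of them, since it contains the cells.

*The necklace.* Divide the vertices of degree 3 in $S$ into *groups* of four, with one group of six if necessary. Each vertex of degree 2 is a group by itself. Arrange $S$ in a cycle, group after group, joining the right port of each vertex to the left port of the next. Assign the roles and pair the third ports by position in the group:

| Size of the group | Top pairs | Bottom pair |
|---|---|---|
| 4 | $(1,3)$ | $(2,4)$ |
| 6 | $(1,3),(4,6)$ | $(2,5)$ |

This makes $S$ a simple graph, the *necklace*, with no edge to the rest of $B'$. So 1.4(a) and 1.4(b) hold.

*No new immersions.* Let $H\in\mathrm{Im}(J')$. Then $H$ is a disjoint union of $H_1$ and $H_2$, where $H_2$ is immersed in the pieces of the necklace and $H_1$ outside them.

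Replace each new edge $v_iv_{i+1}$ by its arc of $C$, and use 1.7(3). This immerses $H_1$ in $J$ without using the piece of any vertex strictly inside $C_0$.

At most $h$ groups contain branch vertices of $H_2$. A path that enters any other group must leave it by the only other edge available. So $H_2\preceq J(\bar Y,\mu)$, where $\bar Y=(y_1,\dots,y_p)$ lists the vertices of those groups in order, $p\le6h$, and $\mu$ joins them into a shorter necklace.

Let $x_i$ be the chosen vertex of the type of $y_i$ in the $i$-th of the kept cells. Take its paths to the nails, according to the role of $y_i$. Strictly inside $C_0$ and outside the cells, the wall contains disjoint paths joining

- the right nail of each of these cells to the left nail of the next;
- the top nails of each top pair, above the row;
- the bottom nails of each bottom pair, below the row;
- the right nail of the last cell to the left nail of the first, above all the other paths.

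Here we use that the top pairs span disjoint intervals of the row, and so do the bottom pairs. By 1.7(3) we obtain the links required in 1.8. So $H_2$ is immersed in $J$ using only pieces strictly inside $C_0$, and hence $H\preceq J$.

So the rewiring is good, contradicting 1.5. $\square_{3.4}$

*Proof of 1.1.* The graph $G$ of 1.3 satisfies (a) and (b). It satisfies (c) by 3.4 and $(*)_1$, since a block with two vertices has treewidth 1. $\square_{1.1}$

## §4 What this gives for the extremal function

A subset of $\mathbb N^p$ is *semilinear* if it is a finite union of sets $v_0+\mathbb Nv_1+\dots+\mathbb Nv_r$. These are exactly the sets definable in Presburger arithmetic, and the translations in both directions are effective.

**4.1 Fact.**

1) ([RS10]) Graphs are well-quasi-ordered by immersion. Hence every proper immersion-closed class has the form
$$\mathcal F_{\mathcal H}=\{G: H\not\preceq G\text{ for all }H\in\mathcal H\}$$
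for a finite nonempty set $\mathcal H$ of graphs.

2) (The semilinearity theorem, [CE12, Chapter 7]; see also [FM04], and [Sh04, §2] for spectra.) Let $\psi(X_1,\dots,X_p)$ be a monadic second order formula whose set variables range over sets of vertices or of edges. Then
$$\{(|X_1|,\dots,|X_p|):\ G\models\psi(X_1,\dots,X_p)\text{ for some }G\text{ with }\mathrm{tw}(G)\le k\}$$
is semilinear, and a description of it can be computed from $\psi$ and $k$.

Let $n_i(G)$ be the number of vertices of degree $i$ in $G$.

**4.2 Conclusion.** For every finite nonempty $\mathcal H$ and every $D$, the set
$$\{(|V(G)|,|E(G)|,n_0(G),\dots,n_D(G)):G\in\mathcal F_{\mathcal H}\}$$
is semilinear, and a description of it can be computed from $\mathcal H$ and $D$.

*Proof.* Let $h\ge3$ bound the number of vertices of the members of $\mathcal H$. No member of $\mathcal F_{\mathcal H}$ has a $K_h$-immersion. So by 1.1 the set does not change if we also require $\mathrm{tw}(G)\le k(h)$.

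The statement $H\preceq G$ is monadic: there are distinct vertices, and disjoint edge sets connecting the appropriate pairs of them. The sets being counted are definable. Apply 4.1(2). $\square_{4.2}$

**4.3 Conclusion.** Let $\mathcal F$ be a proper immersion-closed class with arbitrarily large members. Then there are positive integers $p,n_*$ and rationals $\Delta,c_0,\dots,c_{p-1}$ such that
$$\mathrm{ex}_{\mathcal F}(n)=\Delta n+c_{\,n\bmod p}\qquad\text{for all }n\ge n_*.$$
All these numbers can be computed from any finite $\mathcal H$ with $\mathcal F=\mathcal F_{\mathcal H}$.

*Proof.* As $\mathcal F$ is closed under subgraphs, $\mathrm{ex}_{\mathcal F}(n)$ is defined for all $n$. By 4.1(1) and 4.2, the graph of this function is Presburger definable, hence semilinear, and effectively so.

A set $v_0+\mathbb Nv_1+\dots+\mathbb Nv_r$ contained in the graph of a function of one variable lies on a line, and its projection is eventually periodic. So we can compute $p$, $n_*$ and rationals $\Delta_i,c_i$ such that
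$$\mathrm{ex}_{\mathcal F}(n)=\Delta_in+c_i\qquad\text{whenever } n\ge n_*\text{ and } n\equiv i\pmod p.$$

Deleting a vertex of least degree shows that $\mathrm{ex}_{\mathcal F}(n-1)\ge(1-2/n)\,\mathrm{ex}_{\mathcal F}(n)$. Hence $\Delta_{i-1}\ge\Delta_i$ for every $i$ modulo $p$, so all the $\Delta_i$ are equal. $\square_{4.3}$

*Remark.* By 4.2, the set of orders of the $d$-regular graphs in $\mathcal F_{\mathcal H}$ is also eventually periodic and computable. The same holds for the graphs of minimum degree at least $d$.

**4.4 Question.** Does 1.1 hold for strong immersions, where the paths must avoid the other branch vertices? The proof above does not cover this, since the rerouting in 1.2 passes through $u$.
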